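# A short proof of Mavlyutov's theorem on twisted differential forms on toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mavlyutov computed $H^k(X,\Omega^l(D))$ for all $k$ and $l$, where $D$ is a semiample divisor on a complete simplicial toric variety $X$, and deduced a vanishing theorem of Bott type. We derive the full computation from one lemma: a certain cellular complex has the same cohomology through every convex "window" containing a given set of rays. The proof uses no induction on fans, no Ishida resolution and no duality, and it quotes no toric vanishing theorem or Cohen–Macaulay criterion.

## 1. Introduction

### The theorem

Let $N\cong\mathbb Z^d$ and $M$ be dual lattices. Let $\Sigma$ be a complete simplicial fan in $N_{\mathbb R}$, with primitive ray generators $e_1,\dots,e_n$. Let $X$ be its complex toric variety, with invariant prime divisors $D_j$ and affine charts $U_\sigma$. We do not assume that $X$ is projective.

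Every Weil divisor is linearly equivalent to one of the form $D=\sum a_jD_j$. Let $\varphi:N_{\mathbb R}\to\mathbb R$ be linear on each cone, with $\varphi(e_j)=a_j$. Then $D$ is nef if and only if $\varphi$ is convex, that is, the maximum of its linear pieces. For Cartier $D$ this is equivalent to global generation, which is the meaning of "semiample" in [Ma]; see [CLS, Theorems 6.1.7 and 6.3.12]. The Kodaira–Iitaka dimension of a nef $D$ is the dimension of the polytope
$$\Delta=\{u\in M_{\mathbb R}:\ \langle u,e_j\rangle+a_j\ge 0\ \text{ for all } j\}.$$

Let $\Omega^l(D)$ be the sheaf of rational $l$-forms whose poles along prime divisors are bounded by $D$. For Cartier $D$ this is the sheaf of Zariski $l$-forms tensored with $\mathcal O(D)$. The torus action grades its cohomology by $M$.

For $m\in M$ put
$$Z_m=\{e_j:\ \langle m,e_j\rangle+a_j=0\},\qquad L_m=Z_m^\perp\subseteq M_{\mathbb C}.$$
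If $m$ lies in the relative interior of a face $\Gamma$ of $\Delta$, then $L_m$ is the complexified linear space parallel to $\Gamma$. Let $A_m=\bigoplus_k A_m^k$ be the quotient of $\mathbb C[y_e:e\in Z_m]$ by the ideal generated by

- the monomials whose variables do not correspond to the rays of a cone of $\Sigma$, and
- the linear forms $\sum_{e\in Z_m}\langle u,e\rangle y_e$, for $u\in M$.

Negative exterior powers are zero.

**Theorem** (Mavlyutov [Ma, Theorems 2.3 and 2.4], for Cartier $D$). *If $D$ is nef, then*
$$H^k(X,\Omega^l(D))\ \cong\ \bigoplus_{m\in\Delta\cap M}A_m^k\otimes{\bigwedge}^{l-k}L_m,$$
*where the summand indexed by $m$ has weight $m$. In particular, $H^k(X,\Omega^l(D))=0$ if $k>l$ or $l>k+\dim\Delta$.*

Mavlyutov groups the summands by faces of $\Delta$ and writes them in homogeneous coordinates. Section 5 gives the translation.

### Earlier proofs

The proof in [Ma] has three substantial inputs:

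1. the exactness of Ishida's resolution of $\Omega^l$ by logarithmic forms on orbit closures [O1, Theorem 3.6];
2. Demazure vanishing on every orbit closure;
3. the cohomology of Ishida's complex for a simplicial subdivision of a convex cone [Ma, Theorem 1.8].

The third is proved by two inductions. The main one adds the rays one at a time, and requires the intermediate supports to remain topologically equivalent to convex cones.

One can instead obtain the third input from the vanishing theorem of Oda and Ishida for fans with convex support [O2, §4]. There the complete case is proved first, then the case of a complete fan with the star of a ray removed, and then the convex case. One can also pass to face rings and quote Reisner's Cohen–Macaulay criterion [Re], which then carries the difficulty. I know of no other published proof of the full formula.

The vanishing statement also appears as [CLS, Theorem 9.3.3]. It extends to nef Weil divisors by Fujino's multiplication maps [Fu]; compare [Gi, §5].

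### What is new

The contribution is the proof. All three inputs are replaced by Lemma 3, whose proof is one double complex. The lemma allows an arbitrary set of rays and an arbitrary convex window containing them, *even a window that cuts through cones of the fan*. The theorem follows by using two windows for each weight $m$: the whole space and the cone $\{\varphi+m\le0\}$.

Besides the basic toric dictionary, we use only the following facts:

- the homology of a ball modulo its boundary;
- the exactness of the Koszul complex of a polynomial ring;
- the vanishing of higher quasi-coherent cohomology on affine varieties;
- if the rows (or the columns) of a first-quadrant double complex resolve the terms of a complex, then that complex maps quasi-isomorphically to the total complex.

The ingredients have precedents. The weight spaces of differential forms are due to Danilov [Da, §4], and the use of the convex set $\{\varphi+m<0\}$ goes back to Demazure [De]. Brion [Br] relates cellular complexes of exterior powers to piecewise polynomials. Complexes of interior cones are used in [BBFK] and [BL]. The dimension count in Step 3 below is the one Oda uses for complete fans [O2, Proposition 4.1]. Lemma 2 is known (see [Kl], [RZ], [Ti]), and we include its short proof.

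## 2. Two standard complexes

### Koszul complexes

Let $R$ be a graded commutative $\mathbb C$-algebra, $E$ a finite-dimensional vector space, and $\theta:E\to R_1$ a linear map. Write $\mathrm{Kos}_l(E,R)$ for the complex
$${\bigwedge}^{l}E\otimes R_0\longrightarrow{\bigwedge}^{l-1}E\otimes R_1\longrightarrow\cdots\longrightarrow R_l$$
in degrees $0,\dots,l$, with differential
$$u_1\wedge\dots\wedge u_s\otimes f\ \longmapsto\ \sum_i(-1)^{i-1}u_1\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_s\otimes\theta(u_i)f.$$
Its cohomology in degree $l$ is $(R/\theta(E)R)_l$.

If $L\subseteq\ker\theta$, then a choice of complement to $L$ gives
$$\mathrm{Kos}_l(E,R)\ \cong\ \bigoplus_{s=0}^{l}\mathrm{Kos}_s(E/L,R)\otimes{\bigwedge}^{l-s}L.\tag{1}$$
When $R=\operatorname{Sym}(E/L)$, the complex $\mathrm{Kos}_s(E/L,R)$ is exact for $s>0$. Hence
$$\mathrm{Kos}_l\bigl(E,\operatorname{Sym}(E/L)\bigr)\ \text{ is a resolution of }\ {\bigwedge}^lL.\tag{2}$$

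### Cellular complexes

Let $\Phi$ be a simplicial fan in a real vector space $V$ of dimension $r$. Orient its cones, giving the $r$-dimensional ones a fixed orientation of $V$. A *system* $F$ consists of vector spaces $F(\sigma)$, for $\sigma\in\Phi$, with compatible restriction maps $F(\sigma)\to F(\tau)$ for $\tau\subseteq\sigma$.

A *window* is an $r$-dimensional closed convex polyhedral cone $W$ contained in the support of $\Phi$. It may contain lines, and it need not be a union of cones of $\Phi$. Write $W^\circ$ for its interior in $V$, and put
$$C^k(W,F)=\bigoplus_{\substack{\dim\sigma=r-k\\ \sigma\cap W^\circ\neq\emptyset}}F(\sigma).$$
The differential is the sum of the restrictions to facets, with the usual incidence signs, omitting the facets that miss $W^\circ$. The cones that miss $W^\circ$ form a subfan, so $C(W,F)$ is a quotient of the usual cellular complex of $F$. For windows $W'\subseteq W$, the projection $C(W,F)\to C(W',F)$ is a surjective map of complexes.

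For $\gamma\in\Phi$, let $\mathbb C_\gamma$ be the system with value $\mathbb C$ on the cones containing $\gamma$ and $0$ on the others. Its maps between nonzero values are identities.

**Lemma 1.** *If $\gamma\subseteq W$, then $C(W,\mathbb C_\gamma)$ is a resolution of $\mathbb C$, embedded diagonally in $C^0$.*

*Proof.* Choose $v$ in the relative interior of $\gamma$. Let $Q$ be the intersection of $W$ with a closed cube centered at $v$, so small that it misses every cone not containing $\gamma$. Then $Q$ is an $r$-dimensional convex polytope.

A cone $\sigma$ meets $Q^\circ$ if and only if it contains $\gamma$ and meets $W^\circ$. Indeed, if $v\in\sigma$ and $w\in\sigma\cap W^\circ$, then $(1-t)v+tw\in\sigma\cap Q^\circ$ for small $t>0$. The other direction follows from the choice of the cube.

The polytopes $\sigma\cap Q$ and their faces subdivide $Q$. The cells not contained in $\partial Q$ are exactly the $\sigma\cap Q$ for which $\sigma$ meets $Q^\circ$, and they have the same dimensions and incidence signs as these cones. Thus $C^k(W,\mathbb C_\gamma)$ is the cellular chain group $C_{r-k}(Q,\partial Q;\mathbb C)$. The homology of $(Q,\partial Q)$ is the line spanned by the sum of the $r$-cells. ∎

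**Lemma 2.** *For a quasi-coherent sheaf $\mathcal F$ on $X$, the complex $C(N_{\mathbb R},\ \sigma\mapsto\mathcal F(U_\sigma))$ on the fan $\Sigma$ computes $H^*(X,\mathcal F)$.*

*Proof.* Let $\mathcal G^\bullet$ be the Godement flasque resolution of $\mathcal F$, so that $\mathcal G^q(U)=\prod_{x\in U}G^q_x$ for certain vector spaces $G^q_x$. The chart $U_\sigma$ is the disjoint union of the orbits $O(\gamma)$ with $\gamma\subseteq\sigma$. So the system $\sigma\mapsto\mathcal G^q(U_\sigma)$ equals $\bigoplus_\gamma\mathbb C_\gamma\otimes\prod_{x\in O(\gamma)}G_x^q$. By Lemma 1, its cellular complex resolves $\mathcal G^q(X)$.

On the other hand, $\mathcal G^\bullet(U_\sigma)$ resolves $\mathcal F(U_\sigma)$, because $U_\sigma$ is affine. The resulting double complex gives the assertion. ∎

This construction is natural, so it respects the torus action on an equivariant sheaf.

## 3. The window lemma

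Keep $\Phi$ and $V$ as above, and put $E=\operatorname{Hom}_{\mathbb R}(V,\mathbb C)$. Fix a generator of each ray, and let $Z$ be any set of these generators. Let $\sigma_Z$ be the face of $\sigma$ spanned by $Z\cap\sigma$. Define a system
$$\Lambda^l(\sigma)={\bigwedge}^l\sigma_Z^\perp\ \subseteq\ {\bigwedge}^lE,$$
whose restriction maps are the inclusions.

Let $R$ be the quotient of $\mathbb C[y_e:e\in Z]$ by the monomials whose variables do not correspond to the rays of a cone of $\Phi$. Define $\theta:E\to R_1$ by $\theta(u)=\sum_{e\in Z}\langle u,e\rangle y_e$.

**Lemma 3.** *For every window $W$ containing $Z$,*
$$H^k\,C(W,\Lambda^l)\ \cong\ H^k\,\mathrm{Kos}_l(E,R).$$
*For windows $W'\subseteq W$ containing $Z$, the projection $C(W,\Lambda^l)\to C(W',\Lambda^l)$ is a quasi-isomorphism.*

*Proof.* Setting the variables outside $\sigma$ to zero gives a quotient $P(\sigma)=\mathbb C[y_e:e\in Z\cap\sigma]$ of $R$. These quotients form a graded system $P=\bigoplus_qP_q$. Consider the double complex
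$$B^{p,q}={\bigwedge}^{l-q}E\otimes C^p(W,P_q),$$
with the cellular differential in $p$ and the Koszul differential in $q$.

*The cellular direction.* The variables of a nonzero monomial of $R$ determine a cone $\gamma$, and the monomial survives in $P(\sigma)$ exactly when $\sigma\supseteq\gamma$. Thus $P_q$ is a direct sum of systems $\mathbb C_\gamma$, one for each nonzero monomial of $R_q$. Each such $\gamma$ lies in $W$, since $W$ is a convex cone containing $Z$. By Lemma 1, $B^{\bullet,q}$ resolves $\bigwedge^{l-q}E\otimes R_q$.

*The Koszul direction.* Since $\sigma$ is simplicial, the vectors in $Z\cap\sigma$ are linearly independent. So $\theta$ identifies $P(\sigma)$ with $\operatorname{Sym}(E/\sigma_Z^\perp)$. By (2), $B^{p,\bullet}$ resolves $C^p(W,\Lambda^l)$.

We obtain quasi-isomorphisms
$$\mathrm{Kos}_l(E,R)\longrightarrow\operatorname{Tot}B\longleftarrow C(W,\Lambda^l).$$
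They commute with the projections from $W$ to $W'$ and the identity map of $\mathrm{Kos}_l(E,R)$. This proves both assertions. ∎

## 4. Proof of the theorem

Fix $m\in M$ and put
$$\varphi_m=\varphi+\langle m,\cdot\rangle,\qquad Z=Z_m,\qquad L=L_m,\qquad W=\{\varphi_m\le0\}.$$
Since $\varphi_m$ is a maximum of finitely many linear functions, $W$ is a convex polyhedral cone. It contains $Z$. Moreover, $m\in\Delta$ if and only if $\varphi_m\ge0$ everywhere. Form $\Lambda^l$ and $R$ from $\Sigma$ and $Z$ as in Section 3, so that $A_m=R/\theta(M_{\mathbb C})R$.

Identify $u\in M$ with the form $d\chi^u/\chi^u$. The $l$-forms of weight $m$ on the torus are then the $\chi^m\omega$ with $\omega\in\bigwedge^lM_{\mathbb C}$.

Extend $e_j$ to a basis of $N$, with $e_j$ first. The dual basis gives coordinates $t_1,\dots,t_d$ on a chart $\mathbb C\times(\mathbb C^*)^{d-1}$ in which $D_j=\{t_1=0\}$. Among the forms $dt_i/t_i$, only the first has a pole. So for $\omega\ne0$, the order of $\chi^m\omega$ along $D_j$ is $\langle m,e_j\rangle$ if $\omega\in\bigwedge^le_j^\perp$, and $\langle m,e_j\rangle-1$ otherwise. Requiring this order to be at least $-a_j$ for all $e_j\in\sigma$ gives
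$$H^0(U_\sigma,\Omega^l(D))_m=\begin{cases}\Lambda^l(\sigma)&\text{if }\varphi_m\ge0\text{ on }\sigma,\\ 0&\text{otherwise.}\end{cases}\tag{3}$$
Let $C_m$ be the cellular complex of the system (3), with window $N_{\mathbb R}$. By Lemma 2, it computes $H^*(X,\Omega^l(D))_m$.

**Step 1: weights outside $\Delta$.** Suppose $m\notin\Delta$. The convex function $\varphi_m$ takes a negative value, so $W$ is a window and $W^\circ=\{\varphi_m<0\}$. By (3),
$$C_m=\ker\bigl(C(N_{\mathbb R},\Lambda^l)\to C(W,\Lambda^l)\bigr).$$
This map is surjective, and it is a quasi-isomorphism by Lemma 3. Hence $C_m$ is exact.

**Step 2: weights in $\Delta$.** Suppose from now on that $m\in\Delta$. Then $C_m=C(N_{\mathbb R},\Lambda^l)$. Lemma 3 and (1) give
$$H^k(X,\Omega^l(D))_m\ \cong\ H^k\,\mathrm{Kos}_l(M_{\mathbb C},R)\ \cong\ \bigoplus_{s}H^k\,\mathrm{Kos}_s(M_{\mathbb C}/L,R)\otimes{\bigwedge}^{l-s}L.\tag{4}$$

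**Step 3: a dimension count.** Since $\varphi_m\ge0$, we have $\sigma\cap W=\sigma_Z$ for every $\sigma\in\Sigma$. So the cones $\sigma_Z$ form a simplicial fan $\Phi$ with support $W$. Regard $\Phi$ as a fan in $V=\operatorname{span}Z$, whose complexified dual is $E=M_{\mathbb C}/L$. Then $W$ is a window for $\Phi$, and the ring attached to $\Phi$ and $Z$ is again $R$.

By Lemma 3, applied now to $\Phi$, the cohomology of $\mathrm{Kos}_s(E,R)$ is computed by a complex whose $k$-th term is
$$\bigoplus_{\substack{\tau\in\Phi,\ \operatorname{codim}_V\tau=k\\ \tau\cap W^\circ\ne\emptyset}}{\bigwedge}^s\tau^\perp.\tag{5}$$
Here $W^\circ$ is the interior in $V$, and $\tau^\perp\subseteq E$ has dimension $k$. So (5) is zero for $k<s$.

The complex $\mathrm{Kos}_s(E,R)$ itself is zero in degrees $k>s$. Its only cohomology is therefore in degree $s$, where it is $(R/\theta(E)R)_s=A_m^s$. Hence only $s=k$ contributes to (4), and
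$$H^k(X,\Omega^l(D))_m\ \cong\ A_m^k\otimes{\bigwedge}^{l-k}L_m.$$

Finally, $\dim L_m\le\dim\Delta$, so this space is zero unless $0\le l-k\le\dim\Delta$. ∎

The isomorphism does not depend on the complement chosen in (1). For $f\in R_k$ and $\omega\in\bigwedge^{l-k}L$, the element $[f]\otimes\omega$ corresponds to the class of the Koszul cocycle $\omega\otimes f$.

## 5. The original formulation and its corollaries

### Homogeneous coordinates

Let $D$ be nef and Cartier, of class $\beta$. Let $S=\mathbb C[x_1,\dots,x_n]$ be graded by $\deg x_j=[D_j]$. Let $M_D\subseteq M$ consist of the lattice vectors parallel to $\Delta$, let $\tilde\pi:N\to N_D$ be the dual surjection, and let $\Sigma_D$ be the normal fan of $\Delta$ in $(N_D)_{\mathbb R}$. For $\sigma\in\Sigma_D$ put
$$J_\sigma=\{j:\tilde\pi(e_j)\in\sigma\},\qquad\beta_0=\sum_{j=1}^n[D_j],\qquad\beta_1^\sigma=\sum_{j\in J_\sigma}[D_j].$$
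Let $A^\sigma(\Sigma)$ be the quotient of $\mathbb Q[D_1,\dots,D_n]$ by the Stanley–Reisner ideal of $\Sigma$, the forms $\sum_j\langle u,e_j\rangle D_j$ for $u\in M$, and the $D_j$ with $j\notin J_\sigma$. The formula of [Ma, Theorem 2.3] is
$$H^k(X,\Omega^l(D))\cong\bigoplus_{\sigma\in\Sigma_D}\bigl(S/\langle x_j:j\in J_\sigma\rangle\bigr)_{\beta-\beta_0+\beta_1^\sigma}\otimes A^\sigma(\Sigma)_k\otimes{\bigwedge}^{l-k}(M_D\cap\sigma^\perp).\tag{6}$$

To obtain it, let $\Gamma$ be the face of $\Delta$ with normal cone $\sigma$. Since $D$ is nef, the minimum of $\langle\cdot,e_j\rangle$ on $\Delta$ is $-a_j$. So $j\in J_\sigma$ exactly when $\langle\cdot,e_j\rangle+a_j$ vanishes on $\Gamma$. It follows that $m\in\Delta\cap M$ lies in the relative interior of $\Gamma$ if and only if $Z_m=\{e_j:j\in J_\sigma\}$. For such $m$,
$$A_m=A^\sigma(\Sigma)\otimes\mathbb C,\qquad L_m=(M_D\cap\sigma^\perp)\otimes\mathbb C.$$

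The map $m\mapsto\prod_jx_j^{\langle m,e_j\rangle+a_j}$ is a bijection from $\Delta\cap M$ to the monomials of degree $\beta$. The points in the relative interior of $\Gamma$ correspond to the monomials involving exactly the variables $x_j$ with $j\notin J_\sigma$. Dividing by the product of these variables, which has degree $\beta_0-\beta_1^\sigma$, gives the monomial basis of the first factor in (6). Thus (6) is the theorem with its summands grouped by faces.

### The dimension formula

We recover [Ma, Corollary 2.7]. Let $m$ be a lattice point in the relative interior of $\Gamma$. The space $V$ of Step 3 has dimension $r=d-\dim\Gamma$. Let $f_j(\Gamma)$ be the number of $j$-dimensional cones of the fan $\Phi$ in that step.

Counting monomials, $R$ has Hilbert series $\sum_jf_j(\Gamma)\,t^j(1-t)^{-j}$. Taking Euler characteristics of the complexes $\mathrm{Kos}_s(E,R)$ gives
$$\sum_s\dim A_m^s\;t^s=\sum_jf_j(\Gamma)\,t^j(1-t)^{r-j}.$$
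If $\ell^*(\Gamma)$ is the number of lattice points in the relative interior of $\Gamma$, we get
$$\dim H^k(X,\Omega^l(D))=\sum_\Gamma\ell^*(\Gamma)\binom{\dim\Gamma}{l-k}\sum_{j=0}^k(-1)^{k-j}\binom{d-\dim\Gamma-j}{k-j}f_j(\Gamma).$$

### Forms of top degree

We recover [Ma, Theorem 2.6], which says that $H^k(X,\Omega^d(D))=0$ for $k\ne d-\dim\Delta$.

Suppose the summand of weight $m$ is nonzero, and keep $\Gamma$ and $r$ as above. Then $d-k\le\dim L_m=d-r$, so $k\ge r$. Also $A^k_m\ne0$, so (5) is nonzero for $s=k$. This forces $k=r$ and $0\in W^\circ$, hence $W=V$.

For every $u\in\Delta$, the linear function $u-m$ is nonnegative on $Z$, hence on $W=V$, and so it vanishes on $V$. Therefore $\Gamma=\Delta$, and $k=r=d-\dim\Delta$.
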